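\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\goal}{\mathrm{Goal}}
\newcommand{\rhadp}{RHA$^{\geq 0}$}
\newcommand{\nexp}{\textsc{NExpTime}}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\pr}[1]{\mathsf{#1}}
\newcommand{\kw}[1]{\ \mathbf{#1}\ }
\newcommand{\eps}{\varepsilon}

\title{Time-bounded Reachability for Hybrid Automata:\\ Two Variables Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brihaye, Doyen, Geeraerts, Ouaknine, Raskin and Worrell proved that
\emph{time-bounded reachability} is \nexp-complete for rectangular hybrid
automata with non-negative rates. Their lower bound uses five variables. We
determine how many are needed. First, we show that the problem is
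\nexp-complete with \emph{two} variables, even if all rates are $1$, $2$ or
$3$ and every guard is $x=1$ or $y=1$. With bounded guard constants, the same
holds for every set of positive rates whose ratios generate a non-cyclic
group. Second, we show that this is optimal: one variable can be handled in
polynomial time. For stopwatch automata, the problem is \pspace-complete with
two variables and \nexp-complete with three. Third, we prove that reachability
without a time bound is \emph{undecidable} for singular automata with two
variables and positive rates.
\end{abstract}

\section{Introduction}

A \emph{hybrid automaton} is a finite automaton equipped with real variables,
whose rates of growth depend on the current location. Reachability is
undecidable for such automata under very mild assumptions \cite{HKPV98}. Two
natural ways to look for tractable cases are to bound the duration of the runs
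and to bound the number of variables.

The first restriction was studied by Brihaye, Doyen, Geeraerts, Ouaknine,
Raskin and Worrell. For rectangular automata with non-negative rates (\rhadp),
they proved that time-bounded reachability is decidable \cite{ICALP11}, and
then that it is \nexp-complete \cite{BDGORW}. Their reduction keeps the tape of
a Turing machine in four variables and uses a fifth for arithmetic. For two
variables, the best earlier lower bound we know of is the \pspace-hardness of
two-clock timed automata, due to Fearnley and Jurdzi\'nski \cite{FJ}.

As for the second restriction, unbounded reachability for singular automata is
decidable with one variable and undecidable with three; see
\cite[Table~1]{KMT}, where the case of two variables is left unsettled. The
difficulty is the same for both problems. Each time one of two variables is
reset, the whole memory of the automaton is a single real number, so there is
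no evident room for two stacks or two counters. Such planar systems are closely
related to one-dimensional piecewise affine maps \cite{AMPS}, whose
reachability problem is a long-standing open question. Machines with one
\emph{integer} register and affine updates have a \pspace-complete
reachability problem \cite{JK}. Very recently, Quartz, Shevchenko, De Sterck
and Liu proved that mortality is undecidable for $2\times2$ integer matrices
\cite{QSDL}. That problem also concerns maps acting on one rational number,
but these maps need not be affine and the number is not confined to a bounded
interval. We do not use their result, and have not compared their construction
with ours.

In this paper we settle both problems for two variables. \emph{First}, we
prove that time-bounded reachability is \nexp-complete for singular automata
with two variables and rates in $\{1,2,3\}$, or in any fixed set with two
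multiplicatively independent ratios. \emph{Second}, we show that two variables
are necessary, and we determine the complexity for each number of stopwatches:
\begin{center}
\begin{tabular}{l|ccc}
variables & one & two & three or more\\\hline
singular automata, \rhadp & in \textsc{PTime} & \nexp-c. & \nexp-c.\\
stopwatch automata & in \textsc{PTime} & \pspace-c. & \nexp-c.
\end{tabular}
\end{center}
\emph{Third}, we prove that unbounded reachability is undecidable with two
variables and rates in $\{3,4,5,7\}$.

Neither of the two main reductions ever reads the data that it stores. Each
adds terms to one rational number and checks at the end that they cancel.
Divisibility then forces them to cancel in the intended way. Several
ingredients are borrowed. The gadget of Lemma~\ref{lem:compile} is essentially
the multiplication gadget of \cite{BDGORW}. Lohrey and Steinberg \cite{LS}
checked tilings by cancellation in metabelian groups. Keeping nested loop
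counters in the digits of one number is an idea of \cite{FJ}, and running a
program backwards to erase its traces is due to Bennett \cite{Ben}.
Lemma~\ref{lem:add} uses expansions in a rational base, as in \cite{AFS}.

We do not determine the time-bounded complexity for two variables and a rate
set such as $\{1,2\}$ or $\{2,3\}$, whose ratios generate a cyclic group. Nor
do we decide unbounded reachability for the rates $\{1,2,3\}$. Our automata
are non-deterministic, so the question for deterministic piecewise affine maps
is not affected.

Section~\ref{sec:prog} develops the programming tools, Section~\ref{sec:nexp}
proves the results in the table, and Section~\ref{sec:undec} proves
undecidability. Two upper bounds are proved in the appendix.

\section{Definitions}

\paragraph{Rectangular, singular and stopwatch automata}
We use the model of \cite{BDGORW}. An \rhadp{} has finite sets of variables,
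locations and edges, and some initial locations. A \emph{guard} is a
conjunction of constraints $x\in I$, where $I$ is an interval with integer or
infinite endpoints. Each location $\ell$ has a guard, called its
\emph{invariant}, and for each variable such an interval of non-negative
\emph{rates}. Each edge has a guard and a set of variables that it resets to
$0$. The automaton is \emph{singular} if all rate intervals are singletons. It
is a \emph{stopwatch automaton} if moreover all rates are $0$ or $1$.

A \emph{run} starts in an initial location with all variables equal to $0$.
Each of its steps consists of a delay $t\geq0$ followed by an edge. During the
delay, every variable grows at one of its permitted rates and the invariant
holds. The guard of the edge must hold at the end of the delay. The
\emph{duration} of the run is the sum of its delays.

\paragraph{Reachability problems}
The \emph{reachability problem} asks whether some run ends in a given location
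$\goal$.

\begin{problem}[Time-bounded reachability]
Given an \rhadp{} $\cH$, a location $\goal$ and $T\in\IN$, decide whether some
run of duration at most $T$ ends in $\goal$. Numbers are written in binary.
\end{problem}

\begin{theorem}[{\cite[Corollary 2 and Theorem 2]{BDGORW}}]\label{thm:old}
Time-bounded reachability for \rhadp{} is \nexp-complete. Every positive
instance has a witnessing run with at most $F(\cH,T)$ edges, for a number
$F(\cH,T)$ that can be computed in binary in polynomial time.
\end{theorem}

\paragraph{Rate sets and plain automata}
For a non-empty finite set $R$ of positive integers, let $\Gamma(R)$ be the
multiplicative group generated by the ratios $a/b$ with $a,b\in R$. We call $R$
\emph{rich} if $\Gamma(R)$ is not cyclic. Then $\Gamma(R)$ contains two
multiplicatively independent numbers and is dense in the positive reals. For
instance, $\{1,2,3\}$ is rich.

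A singular automaton with two variables $x,y$ is \emph{plain} if all its
invariants are $\mathbf{true}$ and every edge is labelled either
``$x=1$, $x:=0$'' or ``$y=1$, $y:=0$''.

\section{Programming with two variables}\label{sec:prog}

In this section we replace automata by programs with one register, and build
three subroutines. They add a very precise constant, apply an affine map very
close to the identity, and repeat a program exponentially many times.

\paragraph{Programs}
Fix $R$ and an integer $B\geq2$. A \emph{program} is a finite directed graph
with an entry node and an exit node, whose arcs carry instructions
\[
z:=\tfrac ab\,z\quad(a,b\in R),\qquad z:=B-z,\qquad z:=z+1,\qquad z:=z-1 .
\]
An \emph{execution} follows a path from entry to exit, and must keep the
register $z$ in $[0,B]$. We write $z\to_P z'$ if $P$ has an execution that
starts with value $z$ and ends with value $z'$. We say that $P$
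\emph{computes} $f$ on a set $I$ if, for all $z\in I$, we have $z\to_Pz'$ iff
$z'=f(z)$.

Sequencing, non-deterministic choice and loops are implemented in the graph as
usual. Reversing all arcs, inverting their instructions and exchanging entry
and exit gives a program $P^{-1}$. Its executions are those of $P$ read
backwards. For a fixed $g\in\Gamma(R)$, we implement $z:=gz$ by writing $g$ as
a product of ratios and applying those below $1$ first. This is executable iff
$gz\leq B$.

\begin{lemma}\label{lem:compile}
From a program $P$ one can build in polynomial time a singular automaton with
two variables, rates in $R$, trivial invariants and guard constants at most
$B$, such that:
\begin{enumerate}
\item if $\goal$ is reachable, then $P$ has an execution from $0$;
\item if $P$ has an execution of length $n$ from $0$, then $\goal$ is reachable
within time $K(n+1)$, where $K$ depends only on $R$ and $B$.
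\end{enumerate}
If $B/(B-1)\in\Gamma(R)$, the automaton can be chosen plain.
\end{lemma}

\begin{proof}
Suppose that $(x,y)=(z,0)$ on entering a location with $\dot x=b$ and
$\dot y=a$. For $c\in\{B-1,B\}$, an edge ``$x=c$, $x:=0$'' can be taken iff
$z\leq c$. It is taken after at most $B$ time units and yields
$(x,y)=(0,\frac ab(c-z))$. We call this a \emph{turn}. It exchanges the roles
of $x$ and $y$, so we keep two copies of every location. A turn with $a=b$ is a
\emph{$c$-reflection}.

The instruction $z:=B-z$ is a $B$-reflection. The instruction $z:=\frac ab z$
is a $B$-reflection followed by a turn with $c=B$. The increment is a
$(B-1)$-reflection followed by a $B$-reflection, and the decrement uses the
opposite order. Every instruction thus begins with a reflection, so all arcs
leaving a node can start from one location with equal rates. A last
$B$-reflection leads from the exit to $\goal$. A value above $B$ blocks the next
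turn, and negative values cannot arise. This proves 1 and 2.

If $\gamma=B/(B-1)\in\Gamma(R)$, first replace each increment by
\[
z:=\gamma z;\quad z:=B-z;\quad z:=z/\gamma;\quad z:=B-z ,
\]
which maps $z$ to $z+1$ and is executable iff $z\leq B-1$. Replace each
decrement by the inverse program. Now $B$ is the only guard constant. Dividing
all values and delays by $B$ makes the automaton plain.
\end{proof}

\paragraph{Precise constants}
For the rest of this section, $R$ is a fixed rich set. By density, $\Gamma(R)$
contains a number $\kappa=p/q$ with $p>q>1$ coprime. We put $B=p+6$. For
$R=\{1,2,3\}$ we take $\kappa=3/2$, so that $B=9$ and
$B/(B-1)=9/8\in\Gamma(R)$. Let $D$ be the set of numbers $m/q^k$ with
$m\in\IZ$ and $k\in\IN$. We write $m$ in binary and $k$ in unary.

\begin{lemma}\label{lem:add}
For $c\in D\cap[0,B]$ one can build in polynomial time a loop-free program
$\pr{Add}(c)$ all of whose executions add $c$ to the register. It is executable
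from every $z\in[0,6]$ with $z+c\leq B$.
\end{lemma}

\begin{proof}
Let $c=m/q^k$. We use induction on $k$. If $k=0$, use $c$ increments.
Otherwise, the interval $(c-p,c]$ contains $p$ consecutive integers, and one of
them, $d$, satisfies $dq^k\equiv m\pmod p$. Then
\[
c'=\frac{c-d}{\kappa}=\frac{(m-dq^k)/p}{q^{k-1}}\in[0,q).
\]
Let $\pr{Add}(c)$ be $z:=z/\kappa;\ \pr{Add}(c');\ z:=\kappa z$, followed by
$|d|$ increments or decrements that add $d$. Its effect is to add
$\kappa c'+d=c$. Suppose $z\leq6$ and $z+c\leq B$. The inner call is executable
because $z/\kappa\leq6$ and $z/\kappa+c'<6+q<B$. The next value is
$z+c-d<6+p=B$, and the register then moves monotonically to $z+c$. Each level
of the induction contributes a bounded number of instructions.
\end{proof}

For $c\in D\cap[0,6]$ we can now use the following instructions:
\[
\begin{array}{ll@{\qquad}ll}
z:=z+c: & \pr{Add}(c), &
\mathbf{test}\ z\leq c: & \pr{Add}(B-c);\ \pr{Add}(B-c)^{-1},\\
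z:=z-c: & \pr{Add}(c)^{-1}, &
\mathbf{test}\ z\geq c: & \pr{Add}(c)^{-1};\ \pr{Add}(c).
\end{array}
\]
They never have any effect other than the stated one. They are executable
whenever the values before and after lie in $[0,6]$ and the tested condition
holds.

For a closed interval $J$, a loop ``\textbf{repeat} \dots\ \textbf{until}
$z\in J$'' is left through the test $z\in J$. It is continued through a test
that $z$ lies in the closure of the complement of $J$. In the executions that we
analyse, $z$ is never an endpoint of $J$ at these tests. We write $I(u)$ for
$[1-u,1+u]$.

\paragraph{A map close to the identity}
We need a multiplier $\lambda\neq1$ exponentially close to $1$. It will be a
product of up to exponentially many ratios, so we cannot list its factors. We
let the register serve as a timer instead. It follows an irrational rotation
until it hits a small target, and this takes the same number of steps from all
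starting values near $1$.

We use the following consequence of Baker's theorem
\cite[Theorem~3.1]{Baker}. If $\alpha,\beta$ are multiplicatively independent
positive rationals, there is a constant $C_0$ such that
\begin{equation}\label{eq:baker}
|\alpha^j\beta^m-1|\geq(2|j|)^{-C_0}\qquad\text{for all }j,m\in\IZ,\ j\neq0 .
\end{equation}

\begin{lemma}\label{lem:shift}
There is a constant $\eps_0>0$ with the following property. Given
$\eps=q^{-k}\leq\eps_0$, one can build in time polynomial in $k$ a number
$\eta\in D\cap(0,\eps]$ and a program $\pr{Shift}$ that computes on $I(\eta)$
an affine map $A$, whose slope $\lambda$ is rational, such that
\[
0<|\lambda-1|\leq\eps\qquad\text{and}\qquad
|A(z)-z|\leq2\eps\eta\quad\text{for }z\in I(\eta).
\]
Its executions from $I(\eta)$ have length $2^{O(k)}$.
\end{lemma}

\begin{proof}
Fix $\beta\in\Gamma(R)\cap(1,2]$. Multiplying an element independent of $\beta$
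by a power of $\beta$ gives an $\alpha\in\Gamma(R)\cap(1,\beta)$ independent of
$\beta$. Fix $h_0,h_1\in D$ with $1/\beta<h_0<1<h_1<\beta$ and
$h_1\geq\beta h_0$. If $z\in[h_0,h_1]$, then at least one of $\alpha z$ and
$\alpha z/\beta$ lies in $[h_0,h_1]$. Choose $\eps_0\leq1/6$ so small that
$I(3\eps_0)$ is contained in both $[h_0,h_1]$ and $(h_1/\beta,\beta h_0)$.

Let $Q=4/\eps$ and $\theta=\log\alpha/\log\beta$. Compute a rational $\theta'$
within $Q^{-2}$ of $\theta$. Its continued fraction gives integers $r,s$ with
$1\leq r\leq Q$ and $|r\theta'-s|\leq1/Q$. Hence $|r\theta-s|\leq\eps/2$, and
\[
\lambda=\alpha^r\beta^{-s}=\beta^{r\theta-s}
\]
satisfies $0<|\lambda-1|\leq\eps$. Let $\eta$ be the largest power of $1/q$
with $\eta\leq\eps$ and $20\eta\leq(2Q)^{-C_0}$. Compute $\tilde\lambda\in D$
with $|\tilde\lambda-\lambda|\leq\eps\eta$. This takes polynomial time, as it
only requires $O(k)$ digits of $\exp(r\log\alpha-s\log\beta)$. The program
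$\pr{Shift}$ is
\[
\begin{array}{l}
\mathbf{repeat}\ \ \big(z:=\alpha z\kw{or}z:=(\alpha/\beta)z\big);\
 \kw{test}z\in[h_0,h_1]\\
\mathbf{until}\ |z-\tilde\lambda|\leq5\eta;\\
z:=z+(1-\tilde\lambda).
\end{array}
\]

Start it from $z_0\in I(\eta)$. Then $\lambda z_0\in I(3\eps_0)$ and
$|\lambda z_0-\tilde\lambda|\leq3\eta$. In each round some choice passes the
range test. After $j\leq r$ rounds, we have
$z=\lambda z_0\,\alpha^{j-r}\beta^m$ for some integer $m$.

If $j<r$, then \eqref{eq:baker} gives
$|z-\tilde\lambda|\geq\frac12\cdot20\eta-3\eta>5\eta$, so the loop continues.
If $j=r$, then $z\in[h_0,h_1]$ and $\lambda z_0\in(h_1/\beta,\beta h_0)$ force
$m=0$. So $z=\lambda z_0$ and the loop stops. The program therefore computes
$A(z)=\lambda z+1-\tilde\lambda$. Finally,
$A(z)-z=(\lambda-1)(z-1)+(\lambda-\tilde\lambda)$, which gives the stated bound.
\end{proof}

\paragraph{Counting}
If a program hardly moves the register, we can count its iterations in the
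register itself. Given an integer $W\geq1$ and $u\in D$ with $0<4Wu\leq1$, let
$\pr{Loop}(u,P)$ be the program
\[
\mathbf{repeat}\ \ P;\ z:=z+4u\ \kw{until}z\geq1+(4W-2)u;\qquad z:=z-4Wu .
\]

\begin{lemma}\label{lem:loop}
Suppose that every execution of $P$ from $I(4Wu)$ changes the register by at
most $\sigma$, where $W\sigma<u$. Then every execution of $\pr{Loop}(u,P)$ from
$I(u)$ calls $P$ exactly $W$ times, always from $I(4Wu)$, and changes the
register by at most $W\sigma$. Starting from $I(u)$, the instructions outside
$P$ can always be carried out.
\end{lemma}

\begin{proof}
By induction, after $j\leq W$ rounds we have $|z-1-4ju|\leq u+j\sigma<2u$. For
$j<W$ this value lies in $I(4Wu)$ and is strictly below the threshold. For
$j=W$ it is strictly above the threshold. The last instruction cancels the $W$
additions. All these values lie in $[0,6]$.
\end{proof}

The same proof applies if $P$ also reads and updates information kept in the
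control graph.

\section{Two variables are \nexp-complete}\label{sec:nexp}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every rich set $R$, time-bounded reachability is \nexp-complete for
singular automata with two variables and rates in $R$. This holds even with
trivial invariants and with guard constants bounded in terms of $R$. For
$R=\{1,2,3\}$ it holds for plain automata.
\end{theorem}

Membership follows from Theorem~\ref{thm:old}. For hardness, we turn a tiling
problem into a program and apply Lemma~\ref{lem:compile}.

\paragraph{Square tilings}
A \emph{tile} has four colours in $\{0,\dots,C\}$, called north, south, east and
west. Given a set of tiles and a number $W$ in binary, the \emph{square tiling
problem} asks whether the $W\times W$ square can be filled with copies of the
tiles, so that adjacent sides have equal colours and all outer sides have
colour $0$. This problem is \nexp-complete, by the standard encoding of the
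successive configurations of a Turing machine as rows \cite{vEB}.

Number the cells $0,\dots,N-1$, where $N=W^2$, from west to east and then from
south to north. Call a sequence of $N$ tiles \emph{row-correct} if it satisfies
all constraints on east and west sides. Let $n_t$ and $s_t$ be the north and
south colours of its tile number $t$, with $n_t=s_t=0$ for $t<0$ and for
$t\geq N$. A row-correct sequence is a tiling iff the polynomial
\[
f(X)=\sum_{t=0}^{N-1}(n_tX^W-s_t)X^t=\sum_{t=0}^{N+W-1}(n_{t-W}-s_t)X^t
\]
is zero. Our program guesses a row-correct sequence and checks that
$f(1/\lambda)=0$.

\paragraph{The program}
Let $M$ be the least power of $q$ with $M\geq\max(8W,3C+2,1/\eps_0)$. Apply
Lemma~\ref{lem:shift} with $\eps=M^{-6}$ to obtain $\eta$, $\pr{Shift}$, $A$ and
$\lambda$. Put
\[
\delta=\eps\eta,\qquad\sigma=M\delta=\eta/M^5,\qquad u_i=\eta/M^i\quad(0\leq i\leq3).
\]
Then
\begin{equation}\label{eq:scales}
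4Wu_{i+1}\leq u_i/2,\qquad W^2\sigma<u_3,\qquad(3C+2)\delta\leq\sigma,\qquad
\lambda^{-W}\leq2 .
\end{equation}
The last inequality holds because $\lambda^W\geq1-W\eps\geq1/2$. In the
following programs, $\mathit{col}$ is a colour kept in the control graph.
\[
\begin{array}{lcl}
\pr{Jump}&=&\pr{Loop}(u_1,\pr{Shift})\\[2pt]
\pr{Send}(c)&=&\pr{Jump};\ z:=z+c\delta;\ \pr{Jump}^{-1};\kw{test}z\in I(u_1)\\[2pt]
\pr{Cell}&=&\text{choose a tile $\tau$ with }\mathrm{west}(\tau)=\mathit{col};\\
&&z:=z-\mathrm{south}(\tau)\,\delta;\ \pr{Send}(\mathrm{north}(\tau));\
 \pr{Shift};\ \mathit{col}:=\mathrm{east}(\tau)\\[2pt]
\pr{Row}&=&\mathit{col}:=0;\ \pr{Loop}(u_2,\pr{Cell});\kw{test}\mathit{col}=0\\[2pt]
\pr{Grid}&=&\pr{Loop}(u_3,\pr{Row})
\end{array}
\]
Let $\pr{Blank}$ be built like $\pr{Grid}$, with the same constants, from the
single tile whose four colours are $0$. The whole program is
\[
\pr{Main}\ =\ z:=z+1;\ \pr{Grid};\ \pr{Blank}^{-1};\kw{test}z=1 .
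\]
It can be built in polynomial time.

\paragraph{Correctness}
We first determine the effect of $\pr{Grid}$.

\begin{lemma}\label{lem:grid}
There is a number $z^*$, depending only on $W$ and $M$, such that
$1\to_{\pr{Grid}}z$ iff $z=z^*+\delta\lambda^Nf(1/\lambda)$ for the polynomial
$f$ of some row-correct sequence.
\end{lemma}

\begin{proof}
On $I(\eta)$, the program $\pr{Shift}$ changes the register by at most
$2\delta\leq\sigma$. By Lemma~\ref{lem:loop} and \eqref{eq:scales}, $\pr{Jump}$
computes on $I(u_1)$ an affine map $\Phi$ of slope $\lambda^W$.

Let $z\in I(u_1)$ and $0\leq c\leq C$. By the definition of the inverse
program, $z\to_{\pr{Send}(c)}z'$ iff $z'\in I(u_1)$ and
$z'\to_{\pr{Jump}}\Phi(z)+c\delta$. For $z'\in I(u_1)$, the latter condition
means $\Phi(z')=\Phi(z)+c\delta$. Hence
\[
z\to_{\pr{Send}(c)}z'\quad\text{iff}\quad
z'=z+c\delta\lambda^{-W}\ \text{ and }\ z'\in I(u_1).
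\]

Now start $\pr{Cell}$ from $z\in I(4Wu_2)\subseteq I(u_1/2)$, and choose a tile
with north colour $n$ and south colour $s$. Since $3C\delta\leq\sigma\leq u_1/2$,
the values before and after $\pr{Send}$ lie in $I(u_1)$. So the execution can
be completed, and its result is necessarily
\begin{equation}\label{eq:cell}
A\big(z+\delta(n\lambda^{-W}-s)\big).
\end{equation}
This differs from $z$ by at most $(3C+2)\delta\leq\sigma$.

Apply Lemma~\ref{lem:loop} to $\pr{Cell}$ with the bound $\sigma$, and then to
$\pr{Row}$ with the bound $W\sigma$. It follows that an execution of
$\pr{Grid}$ from $1$ calls $\pr{Row}$ exactly $W$ times, and that each of these
calls runs $\pr{Cell}$ exactly $W$ times, always from $I(4Wu_2)$. The sequences
of tiles chosen by such executions are exactly the row-correct ones.

Outside $\pr{Cell}$, the register only undergoes translations, and these do not
depend on the tiles. By \eqref{eq:cell}, the term
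$\delta(n_t\lambda^{-W}-s_t)$ added for cell $t$ is afterwards multiplied by
$\lambda$ exactly $N-t$ times. Summing over $t$ gives the claim.
\end{proof}

In particular, $1\to_{\pr{Blank}}z$ iff $z=z^*$. Therefore $\pr{Main}$ has an
execution from $0$ iff $1\to_{\pr{Grid}}z^*$, that is, iff some row-correct
sequence satisfies $f(1/\lambda)=0$.

Write $\lambda=a/b$ in lowest terms. From $0<|\lambda-1|\leq\eps$ we get
$b\geq1/\eps>C$. If $f\neq0$ and $f(b/a)=0$, then $b$ divides the lowest
non-zero coefficient of $f$. This is impossible, since all coefficients lie in
$[-C,C]$. So $\pr{Main}$ has an execution from $0$ iff the square can be tiled.

It remains to choose the time bound. In an execution of $\pr{Main}$ from $0$,
the call of $\pr{Blank}^{-1}$ is the reverse of an execution of $\pr{Blank}$
from $1$. Within $\pr{Grid}$ and $\pr{Blank}$, each call of $\pr{Jump}^{-1}$ is
the reverse of an execution of $\pr{Jump}$ from $I(u_1)$. The whole execution
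thus consists of $O(W^3)$ executions of $\pr{Shift}$ from $I(\eta)$, some of them
reversed, and $O(W^3)$ loop-free pieces of polynomial length. Its length is at
most $M^{O(1)}$ times a polynomial in the size of the instance.
Lemma~\ref{lem:compile} now gives the automaton, and a time bound with
polynomially many bits. For $R=\{1,2,3\}$ the automaton is plain. This proves
Theorem~\ref{thm:main}.

\paragraph{One variable, and stopwatches}
The next theorem shows that the number of variables in Theorem~\ref{thm:main}
is optimal, and completes the table of the introduction.

\begin{theorem}\label{thm:table}
Time-bounded reachability is
\begin{enumerate}
\item in \textsc{PTime} for \rhadp{} with one variable;
\item \pspace-complete for stopwatch automata with two variables;
\item \nexp-complete for stopwatch automata with three variables.
\end{enumerate}
\end{theorem}

\begin{proof}
Items 1 and 2 are proved in the appendix. For item 3, take $\pr{Main}$ for
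$R=\{1,2,3\}$. Eliminate increments and decrements and rescale the register to
$[0,1]$, as in Lemma~\ref{lem:compile}. It remains to simulate $z:=1-z$,
$z:=kz$ and $z:=z/k$, for $k\in\{2,3\}$, each in bounded time. Nodes of the
program become locations in which all rates are $0$. In these locations one
stopwatch, say $x$, holds $z$, and the other two, $y$ and $w$, are $0$.

Let $\pr{move}(v;U)$ run exactly the stopwatches in $\{v\}\cup U$ until $v=1$,
and then reset $v$. It is possible iff $v\leq1$, and it adds $1-v$ to every
member of $U$. If $w=0$, then $\pr{move}(x;\{w\})$ followed by
$\pr{move}(w;\{x,y\})$ adds $x$ to $y$, and restores $x$ and $w$.

For $z:=1-z$, use $\pr{move}(x;\{y\})$. For $z:=kz$, add $x$ to $y$ $k$ times
and reset $x$. In both cases $y$ now holds the register. For $z:=z/k$, use
$\pr{move}(x;\{y\})$, let $x$ alone run for an arbitrary time, and add $x$ to
$y$ $k$ times. Then, with all stopwatches stopped, check that $y=1$ and reset
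$y$. The check says that $1-z+kx=1$, so $x=z/k$.

A value above $1$ blocks the next move, and we put a last move before $\goal$.
Each instruction can be carried out within $5$ time units.
\end{proof}

\section{Dropping the time bound}\label{sec:undec}

The program of Section~\ref{sec:nexp} depends on the size of the square, so it
does not give undecidability. In this section we use a different cancellation
argument, which works for computations of any length.

\begin{theorem}\label{thm:undec}
Reachability is undecidable for plain automata with rates in $\{3,4,5,7\}$.
\end{theorem}

Let $R=\{3,4,5,7\}$ and $B=16$. Since
$\frac{16}{15}=\frac43\cdot\frac45\in\Gamma(R)$, Lemma~\ref{lem:compile} reduces
the theorem to a statement about programs.

We may let the register range over $[-B,B]$, by storing $|z|$ and keeping the
sign in the control graph. An increment or decrement that changes the sign maps
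$|z|$ to $1-|z|$. This is a reflection followed by $B-1$ decrements. A
reflection followed by $B$ decrements tests that $z=0$.

\paragraph{Rewriting integers}
A \emph{rule} is a tuple $(k,l,k',l')\in\IN^4$. It allows the steps
$km+l\Rightarrow k'm+l'$ for all $m\in\IN$. Given finitely many rules and
numbers $n_{\rm in}$ and $n_{\rm fin}$, it is undecidable whether
$n_{\rm in}\Rightarrow^*n_{\rm fin}$.

Indeed, take a two-counter machine with states $0,\dots,K-1$ that empties its
counters before halting. Following Minsky \cite{Minsky}, encode the
configuration $(s,i,j)$ by $K2^i3^j+s$. An increment, a decrement and a
successful zero test of the first counter become
\[
Km+s\Rightarrow2Km+s',\quad 2Km+s\Rightarrow Km+s',\quad
2Km+K+s\Rightarrow2Km+K+s' .
\]
The second counter is treated likewise.

We add the rule $n_{\rm fin}\Rightarrow n_{\rm fin}$. The question is then
whether there is a \emph{derivation}
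$n_{\rm in}=n_0\Rightarrow\dots\Rightarrow n_{L-1}=n_{\rm fin}$ with $L\geq2$
even.

\paragraph{Three passes}
Put $\xi=5/4$, $\zeta=7/4$ and $\mu=3/4$. These numbers generate $\Gamma(R)$.
The exponents of an element with respect to them are its $p$-adic valuations
$v_5$, $v_7$ and $v_3$, so these three valuations determine the element.

To \emph{move by $h$} is to execute $z:=z/h$. The \emph{position} $g$ is the
product of all moves made so far. To \emph{mark} is to execute $z:=z+1$ or
$z:=z-1$, chosen non-deterministically. A move preserves $gz$, and a mark adds
$\pm g$ to it. So in an execution from $0$, the number $gz$ is the signed sum of
the positions marked so far.

The program does the following.
\begin{enumerate}
\item Mark. Then, for $i=0,\dots,L-1$, where $L\geq2$ is any even number,
choose $n_i\in\IN$ and an odd $e_i>0$, move by
\[
\xi^{2n_i+1}\zeta\,\mu^{e_i}\ \text{ if $i$ is even},\qquad
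\xi\,\zeta^{2n_i+1}\mu^{e_i}\ \text{ if $i$ is odd},
\]
and mark. It is required that $n_0=n_{\rm in}$ and $n_{L-1}=n_{\rm fin}$.
\item Move by the square of any element of $\Gamma(R)$, and mark. Then, any
number of times, choose a step $n\Rightarrow n'$ and an even $e>0$, move by
$\xi^{2n+2}\zeta^{2n'+2}\mu^e$, and mark.
\item Move by $\xi\zeta\mu$. Then proceed as in pass 2, with $\xi$ and $\zeta$
exchanged.
\end{enumerate}
Finally, it tests that $z=0$.

None of the chosen numbers has to be stored. For instance, to use the rule
$(k,l,k',l')$ in pass 2, the program moves by $\xi^{2k}\zeta^{2k'}$ any number
of times, then by $\xi^{2l+2}\zeta^{2l'+2}$, and then by $\mu^2$ at least once.
A move by a square is a loop over the six moves
$\xi^{\pm2},\zeta^{\pm2},\mu^{\pm2}$. So this is a finite program.

\paragraph{Correctness}
Pass 1 guesses a sequence of numbers. The other two passes must remove its
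marks, and can only do so by jumping over every second mark. Each such jump
checks one step of the derivation.

\begin{lemma}
If the program has an execution from $0$, then there is a derivation.
\end{lemma}

\begin{proof}
Let $(a_i)_{0\leq i\leq L}$, $(b_j)$ and $(c_j)$ be the positions marked in the
three passes. The final test gives
\begin{equation}\label{eq:sum}
\sum_i\pm a_i+\sum_j\pm b_j+\sum_j\pm c_j=0 .
\end{equation}
For each $p\in\{3,5,7\}$, the valuation $v_p$ increases strictly along each of
the three sequences. Moreover, $v_p(a_i)\equiv i\pmod2$, all $v_p(b_j)$ are
even, and all $v_p(c_j)$ are odd.

We remove terms from \eqref{eq:sum} in cancelling pairs. Suppose that what
remains is a tail of each sequence, not all empty, with signed sum $0$. Call the
first term of a non-empty tail its \emph{head}. For each $p$, the least valuation
of a remaining term is attained at least twice, since the sum is $0$. Only heads
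can attain it. The heads of $(b_j)$ and $(c_j)$ have valuations of different
parity. So $(a_i)$ has a head $a_i$, and this head attains the minimum.

Suppose that $i$ is even. By parity, the only other term that attains the
minimum is the head $b_j$. This holds for all three primes, so $a_i=b_j$. The
two signs are opposite, since otherwise their sum $\pm2a_i$ would have smaller
$3$-adic valuation than every other remaining term. We remove both terms. If $i$
is odd, then $a_i$ cancels in the same way with the head of $(c_j)$.

It follows that $(b_j)=(a_0,a_2,\dots,a_L)$ and
$(c_j)=(a_1,a_3,\dots,a_{L-1})$. Let $i\leq L-2$ be even. Then
\[
a_{i+2}/a_i=\xi^{2n_i+2}\zeta^{2n_{i+1}+2}\mu^{e_i+e_{i+1}}
\]
is a move between consecutive marks of pass 2. Comparing exponents gives
$n_i\Rightarrow n_{i+1}$. For odd $i$, pass 3 gives the same conclusion.
\end{proof}

For the converse we must keep the register bounded. This is the purpose of the
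factors $\mu$ and of the free signs.

\begin{lemma}
If there is a derivation, then the program has an execution from $0$.
\end{lemma}

\begin{proof}
Follow the derivation in pass 1. We have $a_0=1$, $\xi\zeta\mu>1$ and
$\mu^2=9/16$. So the odd numbers $e_i>0$ can be chosen one after another such
that all $a_i$ lie in $(9/16,1]$. Choose the signs greedily so that the partial
sums of the terms $\pm a_i$ with even $i$ stay in $[-1,1]$, and likewise for odd
$i$.

In pass 2, mark $a_0,a_2,\dots,a_L$ with the opposite signs. In pass 3, do the
same for $a_1,a_3,\dots,a_{L-1}$. The required moves are available, because
$n_i\Rightarrow n_{i+1}$ for all $i$ and because $a_0/a_L$ and
$a_1/(a_L\xi\zeta\mu)$ are squares in $\Gamma(R)$. We have $|gz|\leq3$
throughout, and $z=0$ at the end.

In every move, apply the factors greater than $1$ first. Then $g>9/16$ at all
times, so $|z|<16/3<B$.
\end{proof}

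These two lemmas and Lemma~\ref{lem:compile} prove Theorem~\ref{thm:undec}.

\appendix

\subsection*{Proof of Theorem~\ref{thm:table}, item 1}

We may assume that $\goal$ is not initial and that no rate interval is empty.
Let $0=c_0<\dots<c_k$ consist of $0$ and the positive constants in guards and
invariants. Put $c_{k+1}=\infty$ and $J_i=(c_i,c_{i+1})$. Every guard has a
constant truth value on $J_i$. Let $G_i$ be the graph of the locations whose
invariant holds on $J_i$ and of the non-resetting edges whose guard holds on
$J_i$. Call a location \emph{active} if it permits a positive rate.

We build a weighted graph. Its nodes are a sink and the states $(\ell,c_i)$
that satisfy the invariant of $\ell$. An edge of the automaton that enters
$\goal$ is regarded as leading to the sink. Each arc is \emph{exact} or
\emph{inexact}. The following arcs leave $(\ell,c_i)$, provided that their
targets are nodes.
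\begin{enumerate}
\item For each edge enabled in $(\ell,c_i)$, there is an exact arc of weight
$0$ to the resulting state.
\item Suppose that $\ell$ is active and reaches in $G_i$ a location with an
edge, enabled on $J_i$, that resets the variable or enters $\goal$. Then there
is an inexact arc of weight $0$ to the resulting state.
\item Suppose that $i<k$ and that $G_i$ has a path from $\ell$ through $m$ to
$\ell'$, where these three locations are active and need not be distinct. Let
$r\in(0,\infty]$ be the supremum of the rates of $m$. Then there is an arc of
weight $(c_{i+1}-c_i)/r$ to $(\ell',c_{i+1})$. It is exact iff both $\ell$ and
$\ell'$ permit the rate $r$.
\end{enumerate}

The automaton can follow an exact arc in time equal to its weight. For an arc
of type 3, it covers half of the distance in $\ell$ and half in $\ell'$. It can
follow an inexact arc with an arbitrarily small excess over the weight. For an
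arc of type 3, it covers almost all of the distance in $m$, at a rate close to
$r$. Consecutive delays in one location can be merged, by convexity.

Conversely, take a run up to its first visit to $\goal$. Cut it whenever the
variable equals some $c_i$, and discard the delays during which it stays there.
Each portion yields an arc whose weight is at most the duration of the portion.
For type 3, take as $m$ a visited location with the largest supremum. The
inequality is strict if the arc is inexact. Indeed, a portion of type 2 takes
positive time. A portion of type 3 spends positive time in $\ell$ and in
$\ell'$, and equality would force the rate $r$ in both.

So the instance is positive iff the sink can be reached from an initial node by
a path of weight less than $T$, or by a path of exact arcs of weight at most
$T$. The graph has polynomial size, and two shortest path computations decide
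this. \qed

\subsection*{Proof of Theorem~\ref{thm:table}, item 2}

Reachability in two-clock timed automata is \pspace-hard \cite{FJ}. By the
region construction \cite{AD}, a reachable location of such an automaton is
reachable within an exponential time bound. This gives the lower bound.

For the upper bound, put $K=(F(\cH,T)+1)^2$. We show that every positive
instance has a witness whose delays are multiples of $1/K$. Such a run can be
guessed step by step in polynomial space, since both variables and the elapsed
time are multiples of $1/K$ in $[0,T]$. Savitch's theorem then completes the
proof.

By Theorem~\ref{thm:old}, there is a witness with $L\leq F(\cH,T)$ edges. Fix
its edges and let $t^*\in\mathbb{R}^L$ be its vector of delays. Invariants need
only be checked at the two ends of each delay. Each guard or invariant
therefore compares a sum $\sum_{j\in S}t_j$ with an integer, where $S$ lists the
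delays during which a stopwatch has run since its last reset. For one
stopwatch, any two such sets are nested or disjoint, that is, they form a
laminar family. The incidence matrix of the union of two laminar families is
totally unimodular \cite[Chapter~41]{Sch}.

Make all these constraints non-strict, and add the constraints
$\lfloor t_j^*\rfloor\leq t_j\leq\lceil t_j^*\rceil$. The resulting polytope
contains $t^*$ and has integer vertices. By Carath\'eodory's theorem, $t^*$ is a
convex combination, with positive weights, of vertices $v_1,\dots,v_m$, where
$m\leq L+1$. Each strict constraint holds strictly at some $v_i$. Hence
\emph{every} convex combination of $v_1,\dots,v_m$ with positive weights is the
vector of delays of a run along the same edges.

The durations $d_i$ of the $v_i$ are integers that differ by at most $L$. Let
$d_1$ be the least of them. Give weight $1/K$ to each of $v_2,\dots,v_m$, and
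the remaining, positive, weight to $v_1$. The resulting delays are multiples of
$1/K$. If all $d_i\leq T$, the new run has duration at most $T$. Otherwise
$d_1\leq T-1$, because $t^*$ has duration at most $T$. The new run then has
duration at most $d_1+L^2/K\leq T$. \qed

\end{document}
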